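\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1_D}

\title[Uniform low energy resolvent expansions]{Uniform low energy resolvent expansions for the multipole Aharonov--Bohm Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

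\begin{abstract}
Christiansen, Datchev and Yang expanded the resolvent of the multipole Aharonov--Bohm Hamiltonian at zero energy, in logarithms for integer total flux and in fractional powers otherwise. We give one series covering both cases, whose domain and rate of convergence are controlled by absolute constants, and we evaluate its leading terms in closed form for every configuration. If the poles lie in the unit disc and the total flux is at distance $\mu>0$ from the integers, the fractional power series converges for $|\lambda|<c\sqrt\mu$. For small irrational $\mu$ the best such radius is exactly the first positive zero of $J_{1-\mu}-J_{\mu-1}$. For non-integer total flux we also treat all self-adjoint extensions, for which a new exponent can appear.
\end{abstract}
\maketitle

\section{Introduction}

We study the low energy behavior of the Aharonov--Bohm Hamiltonian \cite{ab} with poles $S=\{s_1,\dots,s_n\}\subset\mathbb R^2=\C$, $n\ge1$, namely
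\[
P=(-i\nabla-\vec A)^2,\qquad \vec A=\sum_{k=1}^n\alpha_k\nabla\arg(z-s_k),\qquad \alpha_k\in\mathbb R\setminus\Z .
\]
Except in Theorem \ref{t:ext}, we use the Friedrichs domain $\cD$. The resolvent $R(\lambda)=(P-\lambda^2)^{-1}\colon L^2_c\to\cD_\loc$ continues meromorphically from $\im\lambda>0$ to the logarithmic cover $\Lambda$ of $\C\setminus\{0\}$; see \cite[Section 3]{my} and \cite[Section 4.2]{cdy}. Its poles are the \emph{resonances}. Put
\[
\beta=\alpha_1+\dots+\alpha_n,\qquad \mu=\dist(\beta,\Z)\in[0,\tfrac12].
\]
Christiansen, Datchev and Yang \cite[Theorems 2 and 3]{cdy} proved that, for $\chi\in C_c^\infty(\C)$,
\begin{align}
\chi R(\lambda)\chi&=\sum_{j\ge0}\ \sum_{k=-j-1}^{j}\chi B_{j,k}\chi\,\lambda^{2j}(\log\lambda-a)^k &&\text{if }\mu=0,\label{e:old0}\\
\chi R(\lambda)\chi&=\sum_{j,k\ge0}\chi B_{j,k}\chi\,\lambda^{2j\mu+2k(1-\mu)} &&\text{if }\mu>0.\label{e:old1}
\end{align}
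(We have reindexed the second series.) These converge absolutely, as operators $L^2\to\cD$, when $|\lambda|$ is below an unspecified threshold which depends on $P$, and in \eqref{e:old0} also on a bound for $\arg\lambda$. We replace them by one series which is uniform in $P$, estimate the threshold, compute the leading coefficients, and extend \eqref{e:old1} to other domains.

We first fix a normalization. Gauge transformations change the $\alpha_k$ by arbitrary integers, and complex conjugation reverses all their signs. After these operations and a dilation,
\begin{equation}\label{e:normal}
0<\alpha_k<1,\qquad \beta=N+1-\mu\ \text{ with }N\in\{0,1,2,\dots\},\qquad S\subset D:=\{|z|<1\}.
\end{equation}
We assume \eqref{e:normal} throughout. For $z=re^{i\theta}$ with $r>\max|s_k|$ we expand functions as
\begin{equation}\label{e:modes}
u=\sum_{l\in\Z}u_l(r)e_l,\qquad e_l=\frac{e^{i(N+1+l)\theta+i\varphi}}{\sqrt{2\pi}},\qquad \varphi=\sum_k\alpha_k\arg(1-s_k/z).
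\end{equation}
At $\mu=0$, expressions with $\mu$ in a denominator stand for their limits.

By Lemma \ref{l:zero}, for $f\in L^2_c$ the equation $Pu=f$ has exactly one solution $u=R(0)f\in\cD_\loc$ which is bounded at infinity. There is also exactly one $G\in\cD_\loc$ such that $PG=0$ and $G-\frac{r^\mu-r^{-\mu}}{2\mu}e^{i(N+1)\theta}$ is bounded at infinity. It determines a length $\ell\in[0,1)$ through
\begin{equation}\label{e:ell}
G_0(r)=\sqrt{2\pi}\,\frac{r^\mu-\ell^{2\mu}r^{-\mu}}{2\mu}.
\end{equation}
When $\mu=0$, the number $\log\ell$ is the constant $C_{\vec A}$ of \cite{cdy}. Finally, set
\begin{equation}\label{e:tau}
\kappa=e^{-i\pi/2}\lambda,\qquad b=2\Big(\frac{\Gamma(1+\mu)}{\Gamma(1-\mu)}\Big)^{\frac1{2\mu}},\qquad
\tau(\lambda)=\frac{(b/\kappa)^{2\mu}-\ell^{2\mu}}{2\mu},\qquad m=\frac{1-\ell^{2\mu}}{2\mu}.
\end{equation}
At $\mu=0$ this gives $b=2e^{-\gamma}$, where $\gamma$ is Euler's constant, and $\tau=a-\log\lambda$. We begin with a consequence of our results for the wave equation.

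\subsection{Wave asymptotics}
Let $u(t)=P^{-1/2}\sin(t\sqrt P)f$, where $f\in C_c^\infty(\C\setminus S)$.

\begin{thm}\label{t:wave}
Assume that $\mu<1/2$ and that no line contains three poles. For $\chi\in C_c^\infty(\C)$ and $t\to\infty$,
\[
\big\|\chi\big(u(t)-\Theta(t)\langle f,G\rangle G\big)\big\|_{L^2}=O(t^{-3+2\mu}),\qquad
\Theta(t)=\frac1{2\pi^2}\int_0^\infty e^{-ts}\im\frac1{\tau(e^{3\pi i/2}s)}\,ds .
\]
Here $\Theta(t)\sim\pi^{-2}b^{-2\mu}\mu\sin(2\pi\mu)\Gamma(1+2\mu)\,t^{-1-2\mu}$ if $\mu>0$, and $\Theta(t)\sim(2\pi t\log^2t)^{-1}$ if $\mu=0$.
\end{thm}

In \cite[Theorem 1]{cdy} the errors are $O(t^{-1-4\mu})+O(t^{-3+2\mu})$ and $O(t^{-1}\log^{-3}t)$ respectively, and the decay for $\mu=1/2$ is shown to be exponential. Full expansions, in terms of the operators $B_{j,k}$, are given in \cite{cdyw}. Theorem \ref{t:wave} sums the slowly decaying terms into one profile, which Theorem \ref{t:formula} makes explicit. The hypothesis on lines comes from the high energy estimate of \cite{my}. None of our other results needs it.

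\subsection{Low energy resolvent expansions}

\subsubsection{One series for every total flux}
Define
\begin{equation}\label{e:T}
T=\frac{(b/\kappa)^{2\mu}-1}{2\mu},\qquad T'=\frac{1-(\kappa/b)^{2\mu}}{2\mu}=\frac{T}{1+2\mu T},\qquad \eta=\frac{\lambda^2T}{2(1-\mu)} .
\end{equation}
These functions of $\lambda$ depend on $P$ only through $\mu$, and $\tau=T+m$. Let $\cH$ be the energy space on $D$, with $\|u\|_\cH^2=\int_D(|u|^2+|(\nabla-i\vec A)u|^2)$. Our main result is the following.

\begin{thm}\label{t:main}
For each $\sigma\in(0,1)$ there are $\delta,C>0$, depending on $\sigma$ alone, such that the following holds for every $P$ satisfying \eqref{e:normal}. The set $\{\lambda\in\Lambda\colon|\lambda|<\delta,\ |\eta|<\sigma\}$ contains no resonances, and on it
\begin{equation}\label{e:main}
\one R(\lambda)\one=\sum_{j=0}^\infty\lambda^{2j}R_j(\lambda),\qquad
\|\lambda^{2j}R_j(\lambda)\|_{L^2(D)\to\cH}\le C\big(1+\min(m,|T|)\big)\Big(\frac{|\eta|}\sigma\Big)^j .
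\end{equation}
Each $R_j$ is a polynomial in $1/\tau$, $T$, $T'$ with operator coefficients independent of $\lambda$. Its degree in $1/\tau$ is at most $j+1$, and its total degree in $T,T'$ is at most $j$. The first term is
\begin{equation}\label{e:lead}
R_0(\lambda)=\one\Big(R(0)-\frac{G\otimes G}{2\pi\tau(\lambda)}\Big)\one,\qquad (G\otimes G)f=\langle f,G\rangle G .
\end{equation}
For each $\sigma>1$ the assertion about resonances is false.
\end{thm}

\noindent\textbf{Remarks.} 1. If $\mu=0$, then $T=T'=\tau-m$, so \eqref{e:main} has the form \eqref{e:old0}. If $\mu>0$, expanding $1/\tau$ as a geometric series gives the form \eqref{e:old1}. That series has ratio $(\ell\kappa/b)^{2\mu}$, whose modulus tends to $1$ as $\mu\to0$ with $\ell\lambda\ne0$ fixed. In contrast, \eqref{e:main} retains its accuracy as $\beta$ crosses an integer, as poles collide, and as $n\to\infty$.

\noindent 2. A dilation puts any compact set inside $D$, and $G\otimes G/\tau$ scales in the same way as $R(\lambda)$. So the cutoff $\one$ is no restriction.

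\subsubsection{The radius of convergence}
For $0<\mu\le1/2$, let $\epsilon(\mu)$ be the supremum of those $\epsilon$ for which every $P$ satisfying \eqref{e:normal} with this $\mu$ has an expansion \eqref{e:old1} converging absolutely, as operators $L^2\to\cD$, for all $\chi$ and all $|\lambda|<\epsilon$. Let $j_\mu$ be the first positive zero of $J_{1-\mu}-J_{\mu-1}$.

\begin{thm}\label{t:radius}
There are absolute constants $c,\mu_0>0$ such that:
\begin{enumerate}
\item $\epsilon(\mu)\ge c\sqrt\mu$ for all $\mu\in(0,1/2]$;
\item if $\mu\le\mu_0$, then $\epsilon(\mu)\ge j_\mu$, with equality when $\mu$ is irrational.
\end{enumerate}
Moreover, $j_\mu\sim\sqrt{2\mu}$ as $\mu\to0$.
\end{thm}

We have not determined $\epsilon(\mu)$ exactly for rational $\mu$, and we do not know whether one may take $\mu_0=1/2$.

\subsubsection{The leading terms}
In \cite{cdy}, $G$ and $C_{\vec A}$ are found for some symmetric configurations with half-integer fluxes, and their computation in general is left open. To carry it out, let
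\[
w(z)=\prod_{k=1}^n|z-s_k|^{-2\alpha_k},\qquad
(\mathcal CF)(z)=\frac1{2\pi\sqrt{w(z)}}\int_\C\frac{F(\zeta)w(\zeta)}{\bar z-\bar\zeta}\,d^2\zeta .
\]
Let $p_0,\dots,p_{N-1}$ be an orthonormal basis of the polynomials of degree less than $N$ in $L^2(\C,w)$. Let $p$ be the monic polynomial of degree $N$ orthogonal to all of them. Integrals over $\C$ are limits of integrals over discs centered at $0$; this convention matters only for $\mu=1/2$.

\begin{thm}\label{t:formula}
We have $G=\mathcal Cp$, and
\begin{equation}\label{e:ellformula}
\frac{1-\ell^{2\mu}}{2\mu}=\lim_{r\to\infty}\Big(\frac1{2\pi}\int_{|z|<r}|p|^2w\,d^2z-\frac{r^{2\mu}-1}{2\mu}\Big).
\end{equation}
In particular, $C_{\vec A}=\lim_{r\to\infty}\big(\log r-\frac1{2\pi}\int_{|z|<r}|p|^2w\big)$ for integer total flux. The kernel of $R(0)$ is
\begin{equation}\label{e:kernel}
\frac1{4\pi^2\sqrt{w(z)w(z')}}\int_\C\frac{w(\zeta)\,d^2\zeta}{(\bar z-\bar\zeta)(z'-\zeta)}-\sum_{j=0}^{N-1}\mathcal Cp_j(z)\,\overline{\mathcal Cp_j(z')} .
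\end{equation}
\end{thm}

\subsection{Other self-adjoint extensions}
Let $P'$ be any self-adjoint extension of $P|_{C_c^\infty(\C\setminus S)}$. Let $R'(\lambda)$ be its resolvent and $\Pi$ the orthogonal projection onto $\ker P'$. Integer total flux falls under the black box theory of \cite{cd}, so we take $\mu>0$.

Let $\cN$ be the space of solutions of $Pv=0$ on $\C\setminus S$ which tend to $0$ at infinity and agree near $S$ with an element of the domain of $P'$. Each has the form $c\,r^{-\mu}e_0+c'r^{\mu-1}e_{-1}+O(r^{-1-\mu})$. Let $V\subset\C^2$ be the space of pairs $(c,c')$ which occur. We call $P'$ \emph{mixed} if $V$ is a line other than the two coordinate axes.

\begin{thm}\label{t:ext}
Let $\mu>0$. For small $|\lambda|$, the operator $\lambda^2\one R'(\lambda)\one$ on $L^2(D)$ is the sum of an absolutely convergent power series in $\lambda^{2\mu}$ and $\lambda^{2-4\mu}$, and it tends to $-\one\Pi\one$ as $\lambda\to0$. Moreover:
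\begin{enumerate}
\item If $P'$ is not mixed, it is a convergent power series in $\lambda^{2\mu}$ and $\lambda^{2-2\mu}$, as in \eqref{e:old1}. If $\cN=\{0\}$, so is $\one R'(\lambda)\one$ itself.
\item If $P'$ is mixed and $\mu$ is irrational, there is no integer $k$ for which $\lambda^{2k}\one R'(\lambda)\one$ is a convergent power series in $\lambda^{2\mu}$ and $\lambda^{2-2\mu}$.
\end{enumerate}
Mixed extensions exist already for $n=1$.
\end{thm}

\subsection{Background and context}
The closest earlier work is \cite{cdy}, which builds on \cite{cd} and was applied to Strichartz estimates by Yang and Zhang \cite{yz}. General methods for threshold expansions are developed in \cite{jn,MuSt}. For regular magnetic fields in the plane, Kova\v r\'ik found the first terms for Schr\"odinger operators \cite{Kov15} and Pauli operators \cite{Kov22}, treating integer and non-integer flux separately. Denominators resembling $\tau$ occur in \cite{Kov22}. Low energy scattering by two poles was computed by Bogomolny, Mashkevich and Ouvry \cite{bmo} and by Bogomolny \cite{bog}. The extensions $P'$ are classified in \cite{cf}.

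Several of our tools are classical: reduction to a disc by a Dirichlet-to-Neumann map, the Hardy inequality of Laptev and Weidl \cite{lw}, the Aharonov--Casher factorization and zero modes \cite{ac,gs}, and approximation of a Dirichlet condition by many small scatterers \cite{rt}. The uniformity comes from treating $\lambda^2$ and $T$ as independent variables, and from proving coercivity by inequalities whose constants do not involve the poles.

\subsection{Plan of the paper}
Section \ref{s:pre} reduces the problem to a sesquilinear form on $D$. Theorem \ref{t:main} is proved in Section \ref{s:main}, apart from its last sentence, which is proved with Theorem \ref{t:radius} in Section \ref{s:radius}. Sections \ref{s:formula}, \ref{s:ext} and \ref{s:wave} contain the proofs of Theorems \ref{t:formula}, \ref{t:ext} and \ref{t:wave}.

\subsection*{List of Notation}
\begin{itemize}
\item $\nabla_A=(\nabla_1,\nabla_2)=\nabla-i\vec A$, and $L_\pm=\nabla_1\pm i\nabla_2$.
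\item $Q(u,v)=\int_D\nabla_Au\cdot\overline{\nabla_Av}$. We write $Q(u)=Q(u,u)$, and likewise for other forms.
\item $\|\cdot\|_D$ and $\|\cdot\|_{\partial D}$ are $L^2$ norms.
\item $\nu_l=|l+\mu|$. When no radius is shown, $u_l$ means $u_l(1)$.
\item $\Phi_\nu(E)=\sum_{k\ge0}\frac{(-E/4)^k}{k!\,(1+\nu)_k}$, so that $\Gamma(1+\nu)J_\nu(x)=(x/2)^\nu\Phi_\nu(x^2)$.
\end{itemize}

\section{Preliminaries}\label{s:pre}

\subsection{The energy form}
On $\C\setminus S$ we have
\begin{equation}\label{e:factor}
L_-=2w^{-1/2}\partial_z\,w^{1/2},\qquad L_+=2w^{1/2}\partial_{\bar z}\,w^{-1/2},\qquad P=-L_+L_- .
\end{equation}
For $r>\max|s_k|$ we have $\vec A=\beta\nabla\theta+\nabla\varphi$, and therefore
\begin{equation}\label{e:ladder}
(L_\mp u)_{l\mp1}=u_l'\pm\frac{l+\mu}ru_l,\qquad (Pu)_l=-u_l''-\frac{u_l'}r+\frac{\nu_l^2}{r^2}u_l .
\end{equation}
Suppose that $u$ is locally in the form domain of $P$, that $v$ is smooth off $S$, and that $v,L_+v\in L^2_\loc(\C)$. Then, for $r\ge1$,
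\begin{equation}\label{e:green}
\int_{|z|<r}\big(L_-u\,\bar v+u\,\overline{L_+v}\big)=\int_{|z|=r}e^{-i\theta}u\bar v=r\sum_lu_l(r)\overline{v_{l-1}(r)} .
\end{equation}
Indeed, the integrand on the left is $2\partial_z(u\bar v)$, and $C_c^\infty(\C\setminus S)$ is dense in the form domain.

To be precise, $\cH$ is the closure of $C_c^\infty(\C\setminus S)|_D$. On a small disc about $s_k$, the potential is gauge equivalent to that of a single pole. Fourier series then bound the norm of $u/|z-s_k|$ on that disc by $\dist(\alpha_k,\Z)^{-1}Q(u)^{1/2}$, as in \cite{lw}. Hence $\cH\subset H^1(D)$. Using also $|\nabla|u||\le|\nabla_Au|$ and Poincar\'e's inequality, we see that $Q^{1/2}$ is an equivalent norm on $\cH$. By the trace theorem so is $\fa_0^{1/2}$, where
\[
\fa_0(u,v)=Q(u,v)+\sum_l\nu_lu_l\overline{v_l}.
\]
The constants in these equivalences depend on $P$. Those in the next lemma do not.

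\begin{lem}\label{l:ineq}
For $u\in\cH$,
\begin{gather}
\Big|\sum_l(l+\mu)|u_l|^2\Big|\le Q(u),\qquad 2\mu|u_0|^2\le\fa_0(u),\label{e:current}\\
\Big|\|u\|_D^2-\tfrac12\|u\|_{\partial D}^2\Big|\le Q(u)^{1/2}\|u\|_D,\qquad \|u\|_D^2\le Q(u)+\|u\|_{\partial D}^2.\label{e:mass}
\end{gather}
\end{lem}

\begin{proof}
We may take $u\in C_c^\infty(\C\setminus S)$. Green's formula gives $Q(u)=\langle u,Pu\rangle_D+\sum u_l\overline{u_l'}$. Comparing this with \eqref{e:green} for $v=L_-u$, we get
\[
\|L_-u\|_D^2=Q(u)+\sum_l(l+\mu)|u_l|^2 .
\]
The left side lies between $0$ and $2Q(u)$, which proves the first part of \eqref{e:current}. It follows that $\fa_0(u)\ge\sum(l+\mu+\nu_l)|u_l|^2\ge2\mu|u_0|^2$. Both parts of \eqref{e:mass} follow from the identity $2\|u\|_D^2=\|u\|_{\partial D}^2-\int_Dr\partial_r|u|^2$ and the bound $|\partial_r|u|^2|\le2|u||\nabla_Au|$.
\end{proof}

\subsection{Zero energy}
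Define $g\in\cH$ by requiring $\fa_0(g,v)=\overline{v_0}$ for all $v\in\cH$.

\begin{lem}\label{l:zero}
The objects $R(0)$, $G$, $\ell$ of the introduction are well defined. We have $G|_D=\sqrt{2\pi}\,g$ and $m=g_0>0$, and $|u_0|^2\le m\,\fa_0(u)$ for $u\in\cH$. If $f\in L^2(D)$, then $\fa_0(R(0)f,v)=\langle f,v\rangle$ for all $v\in\cH$.
\end{lem}

\begin{proof}
If $Pu=0$ and $u\in\cD_\loc$ is bounded at infinity, then $u_l(r)=u_l(1)r^{-\nu_l}$ for $r\ge1$. Green's formula gives $\fa_0(u)=0$, so $u=0$. This proves both uniqueness statements.

For $f\in L^2(D)$, solve $\fa_0(u,\cdot)=\langle f,\cdot\rangle$ and extend $u$ by $u_l(r)=u_l(1)r^{-\nu_l}$. The result is locally in the form domain and solves $Pu=f$ weakly, so it is $R(0)f$. Dilation handles general $f\in L^2_c$.

Extend $g$ in the same way, but add $(r^\mu-r^{-\mu})/(2\mu)$ to its zeroth mode. This gives a weak solution of $Pg=0$, so $G=\sqrt{2\pi}\,g$ has the required properties. By \eqref{e:current}, $g_0=\fa_0(g)\ge2\mu g_0^2$, and $g_0>0$. Hence $g_0=(1-\ell^{2\mu})/(2\mu)$ for a unique $\ell\in[0,1)$, and \eqref{e:ell} holds. Finally, $|u_0|^2=|\fa_0(u,g)|^2\le m\,\fa_0(u)$.
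\end{proof}

\subsection{Reduction to the disc}
For $E\in\C$ and a bounded sequence $(q_l)_{l\in\Z}$, put $\omega_l=\nu_l+q_l$ and
\[
\fa(u,v)=Q(u,v)-E\langle u,v\rangle_D+\sum_l\omega_lu_l\overline{v_l}.
\]
Call $\fa$ \emph{coercive} if $|\fa(u)|\ge c\|u\|_\cH^2$ for some $c>0$. In that case the Lax--Milgram lemma provides $\cR\colon L^2(D)\to\cH$ with $\fa(\cR f,\cdot)=\langle f,\cdot\rangle$, depending holomorphically on $E$ and $(q_l)$. Since $(P-E)\cR f=f$ in $D\setminus S$, the operator $\chi_1\cR\colon L^2(D)\to\cD$ is also holomorphic for $\chi_1\in C_c^\infty(D)$.

The values corresponding to $\lambda\in\Lambda$ are
\begin{equation}\label{e:true}
E=\lambda^2,\qquad q_l=\frac{\kappa K_{\nu_l-1}(\kappa)}{K_{\nu_l}(\kappa)},\qquad\text{so that}\quad\omega_l=-\frac{\kappa K_{\nu_l}'(\kappa)}{K_{\nu_l}(\kappa)} .
\end{equation}
The relations $K_{-\nu}=K_\nu$ and $K_{\nu+1}=K_{\nu-1}+2\nu K_\nu/\kappa$ show that they satisfy
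\begin{equation}\label{e:rec}
q_0q_{-1}=-E,\qquad q_{l+1}=\frac{-E}{2\nu_l+q_l}\quad(l\ge0),\qquad q_{l-1}=\frac{-E}{2\nu_l+q_l}\quad(l\le-1).
\end{equation}

Fix $r_0\in(\max|s_k|,1)$ and $\chi_1\in C_c^\infty(D)$ equal to $1$ near $\{|z|\le r_0\}$. Take the Hamiltonian with a single pole of flux $\beta$ at $0$, and conjugate it by a smooth unimodular function equal to $e^{i\varphi}$ for $r>r_0$. The result agrees with $P$ for $r>r_0$. Its resolvent $R_\beta(\lambda)$ is holomorphic on $\Lambda$. For $\mu>0$, by \cite[Lemma 4.1]{cdy}, $R_\beta$ is a combination of $1$, $\lambda^{2\mu}$ and $\lambda^{2-2\mu}$ whose coefficients are entire in $\lambda^2$, as operators from $L^2_c$ to the local domain.

\begin{lem}\label{l:reduce}
Let $U\subset\Lambda$ be open. Suppose that the $q_l$ in \eqref{e:true} are locally bounded on $U$, uniformly in $l$, and that $\fa$ is coercive at each point of $U$. Then $U$ contains no resonances. On $U$ we have $\one R\one=\cR$ and
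\begin{equation}\label{e:glue}
R=(1-\chi_1)R_\beta+\Big(R_\beta(1-\chi_1)+\big(\chi_1-R_\beta[P,\chi_1]\big)\cR\Big)\big(\chi_1+[P,\chi_1]R_\beta\big).
\end{equation}
\end{lem}

\begin{proof}
Let $f\in L^2_c$ and $u=R(\lambda)f$. When $\im\lambda>0$, integration by parts using \eqref{e:ladder} gives
\begin{equation}\label{e:wronsk}
K_{\nu_l}(\kappa)u_l'(1)-\kappa K_{\nu_l}'(\kappa)u_l(1)=\int_1^\infty f_l(r)K_{\nu_l}(\kappa r)\,r\,dr .
\end{equation}
By continuation this holds whenever $\lambda\in\Lambda$ is not a resonance. For such $\lambda\in U$ and $f\in L^2(D)$ we get $u_l'=-\omega_lu_l$. Then $\fa(u,\cdot)=\langle f,\cdot\rangle$, so $u|_D=\cR f$.

The identities
\[
R=(1-\chi_1)R_\beta+R\big(\chi_1+[P,\chi_1]R_\beta\big),\qquad (1-\chi_1)R=R_\beta\big(1-\chi_1-[P,\chi_1]R\big)
\]
are checked directly for $\im\lambda>0$, and they persist under continuation. Inserting the second into the first gives \eqref{e:glue} away from the resonances. The right side of \eqref{e:glue} is holomorphic on $U$, so there are no resonances in $U$.
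\end{proof}

\section{Resolvent expansion for arbitrary total flux}\label{s:main}

\subsection{The boundary terms}
Let $\psi_\pm(r)=r^{\pm\mu}\Phi_{\pm\mu}(Er^2)$ and $\psi=(\psi_+-\psi_-)/(2\mu)$. These are holomorphic in $E\in\C$ and $|\mu|<1$. The series for $K_\mu$ gives, with $E=\lambda^2$,
\[
K_\mu(\kappa r)=\Gamma(1-\mu)(\kappa/2)^\mu\big(T\psi_-(r)-\psi(r)\big).
\]
Taking the logarithmic derivative at $r=1$, we obtain
\begin{equation}\label{e:q0}
q_0=\frac{F_1(E)+ETF_2(E)}{TF_3(E)+EF_4(E)},\qquad F_1(0)=F_3(0)=1,\quad F_2(0)=\frac1{2(1-\mu)},
\end{equation}
where the $F_i$ are holomorphic in $E\in\C$ and $|\mu|<1$.

We now regard $\xi=1/T$ and $\eta$ as independent variables, set $E=2(1-\mu)\xi\eta$, and \emph{define} the $q_l$ by \eqref{e:q0} and \eqref{e:rec}. Call $\xi$ \emph{admissible} if $\re\xi\ge-\mu$ and $(\xi,\mu)\ne(0,0)$. (For $\mu>0$ the singularity of $q_{-1}$ at $\xi=0$ is removable.) Admissible $\xi$ satisfy
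\begin{equation}\label{e:adm}
|\xi+2\mu|\ge\max(\mu,|\xi|).
\end{equation}

\begin{lem}\label{l:dtn}
Let $|\eta|\le2$, and let $\xi$ be admissible with $|\xi|$ less than a small absolute constant. Then, with absolute constants,
\begin{gather}
q_0=\xi+\tfrac12E+O\big(|E|(\mu+|\xi|)\big),\qquad \omega_{\pm1}=(1\pm\mu)\frac{1-\eta_\pm}{1+\eta_\pm},\label{e:dtn}\\
|\eta_-|\le(1+C|E|)|\eta|,\qquad|\eta_+|\le(1+C|E|)\Big|\frac{\xi\eta}{\xi+2\mu}\Big|.\label{e:etapm}
\end{gather}
For either sign, if $\re(\nu_{\pm1}+\omega_{\pm1})\ge1/2$, then $|q_l|\le2|E|$ for $\pm l\ge2$.
\end{lem}

\begin{proof}
By \eqref{e:q0}, $q_0=\xi(1+\eta+O(E))$, which gives the first formula. With \eqref{e:adm} this implies
\[
2\mu+q_0=(\xi+2\mu)\big(1+\eta'+O(E)\big),\qquad \eta'=\frac{E}{2(1+\mu)(\xi+2\mu)}=\frac{1-\mu}{1+\mu}\,\frac{\xi\eta}{\xi+2\mu}.
\]
Now \eqref{e:rec} yields $q_{\pm1}=-2(1\pm\mu)\eta_\pm/(1+\eta_\pm)$, with $\eta_-=\eta(1+O(E))$ and $\eta_+=\eta'(1+O(E))$. Adding $\nu_{\pm1}=1\pm\mu$ gives the formula for $\omega_{\pm1}$. The last statement follows from \eqref{e:rec} by induction.
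\end{proof}

\subsection{Coercivity}
Put $\|u\|_\xi^2=\fa_0(u)+|\xi||u_0|^2$.

\begin{lem}\label{l:coercive}
For $\sigma\in(0,1)$ there are $\delta_1,C>0$, depending on $\sigma$ alone, with the following property. If $\xi$ is admissible, $|\xi|<\delta_1$ and $|\eta|<\sigma$, then $\sup_l|q_l|\le C$ and $\|u\|_\xi^2\le C|\fa(u)|$ for all $u\in\cH$.
\end{lem}

\begin{proof}
We have $|E|\le2|\xi|$. For small $\delta_1$, Lemma \ref{l:dtn} and \eqref{e:adm} give $|\eta_\pm|\le(1+\sigma)/2$. Hence the $q_l$ are bounded, and
\[
\re\omega_l\ge\nu_l/C,\qquad|\omega_l|\le C\nu_l\qquad(l\ne0).
\]
Let $Z_1=Q(u)+\sum_{l\ne0}\omega_l|u_l|^2$ and $Z_2=(\mu+\xi)|u_0|^2$. By \eqref{e:current}, omitting the term $l=0$ from $\fa_0(u)$ loses at most half of it. So $\re Z_1\ge\fa_0(u)/C$, while $|Z_1|\le C\fa_0(u)$ and $\re Z_2\ge0$. It follows that $\fa_0(u)\le C|Z_1+Z_2|$, and then that
\[
|\xi||u_0|^2\le|Z_1+Z_2|+|Z_1|+\mu|u_0|^2\le C|Z_1+Z_2|.
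\]
Thus $\|u\|_\xi^2\le C|Z_1+Z_2|$. By \eqref{e:dtn},
\[
\fa(u)-Z_1-Z_2=-E\big(\|u\|_D^2-\tfrac12\|u\|_{\partial D}^2\big)-\frac E2\sum_{l\ne0}|u_l|^2+O\big(|E|(\mu+|\xi|)\big)|u_0|^2 .
\]
The last two terms are $O(|E|)\|u\|_\xi^2$, because $\nu_l\ge1/2$ for $l\ne0$ and $2\mu|u_0|^2\le\fa_0(u)$. The second part of \eqref{e:mass} gives $|E|\|u\|_D^2\le C\|u\|_\xi^2$. The first part then bounds the first term by $C|E|^{1/2}\|u\|_\xi^2$. All three terms are absorbed when $\delta_1$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Fix an admissible $\xi=1/T$ with $0<|\xi|<\delta_1$. By \eqref{e:mass} and Lemma \ref{l:zero},
\[
\|u\|_\cH^2\le2\fa_0(u)+|u_0|^2\le\big(2+\min(m,|T|)\big)\|u\|_\xi^2 .
\]
Apply this and Lemma \ref{l:coercive} to $u=\cR f$, for which $|\fa(u)|\le\|f\|_D\|u\|_\cH$. We find that $\cR$ is holomorphic in $E$ on the disc $|E|<2(1-\mu)\sigma/|T|$, with norm at most $C(1+\min(m,|T|))$. Write $\cR=\sum_jE^jR_j$. Cauchy's estimates give
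\[
\|E^jR_j\|\le C\big(1+\min(m,|T|)\big)(|\eta|/\sigma)^j .
\]

Now let $\lambda\in\Lambda$ with $|\lambda|<b$, and take $T$ from \eqref{e:T}. If $\mu>0$, then $|1+2\mu T|=|b/\lambda|^{2\mu}>1$. If $\mu=0$, then $\re T=\log|b/\lambda|>0$. In both cases $\xi$ is admissible and $|T|\ge\log|b/\lambda|$. Since $b$ is continuous and positive for $\mu\in[0,1/2]$, there is $\delta$ depending only on $\sigma$ such that $|\lambda|<\delta$ implies $|\xi|<\delta_1$. Lemma \ref{l:reduce} now gives \eqref{e:main} and the absence of resonances.

It remains to identify the $R_j$. For this we fix $P$ and work in a small neighborhood of $0$ in the variables $\zeta=(E,ET,ET')\in\C^3$. By \eqref{e:q0}, $q_{-1}=-E/q_0$ is a holomorphic function of $(E,ET)$ vanishing at $0$. Since
\[
T\psi_--\psi=(1+2\mu T)(T'\psi_+-\psi),
\]
the number $2\mu+q_0$ is given by \eqref{e:q0} with $(\mu,T)$ replaced by $(-\mu,T')$. So $q_1$ is a holomorphic function of $(E,ET')$ vanishing at $0$. By \eqref{e:rec}, the form $\tilde\fa(u,v)=\fa(u,v)-q_0u_0\overline{v_0}$ is therefore holomorphic in $\zeta$ and equals $\fa_0$ at $\zeta=0$.

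Define $\mathcal A(\zeta)f$ and $g(\zeta)$ by $\tilde\fa(\mathcal Af,v)=\langle f,v\rangle$ and $\tilde\fa(g(\zeta),v)=\overline{v_0}$. Then
\[
\cR f=\mathcal Af-\frac{(\mathcal Af)_0}{q_0^{-1}+g(\zeta)_0}\,g(\zeta)=\mathcal Af-\frac{(F_1+ETF_2)(\mathcal Af)_0}{\tau+F(\zeta)}\,g(\zeta),
\]
where $\tau=T+m\ne0$ and
\[
F(\zeta)=T(F_3-1)+EF_4+(F_1+ETF_2)g(\zeta)_0-m .
\]
The function $F$ is holomorphic, and $F(0)=0$ by Lemma \ref{l:zero}. Expand $(\tau+F)^{-1}=\sum_k(-F)^k\tau^{-k-1}$. A monomial of degree $j$ in $\zeta$ is $E^j$ times a monomial of degree at most $j$ in $T,T'$, and only terms with $k\le j$ contribute to it. This proves the stated form of $R_j$.

At $\zeta=0$ we have $\mathcal A=\one R(0)\one$ and $(\mathcal Af)_0=\fa_0(\mathcal Af,g)=\langle f,g\rangle$, which gives \eqref{e:lead}. The last sentence of the theorem is proved in Section \ref{s:sharp}. \qed

\section{The radius of convergence}\label{s:radius}

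In this section $\mu>0$ and $\nu=1-\mu$. Put
\[
X=\frac{\Gamma(1-\mu)}{\Gamma(1+\mu)}\Big(\frac\kappa2\Big)^{2\mu}=\Big(\frac\kappa b\Big)^{2\mu},\qquad Y=\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\Big(\frac\kappa2\Big)^{2\nu}.
\]
Then
\begin{equation}\label{e:XY}
E=-4\mu\nu XY,\qquad\xi=\frac{2\mu X}{1-X},\qquad\eta=-Y(1-X).
\end{equation}
We use \eqref{e:XY} to define $E,\xi,\eta$ for independent $X$ and $Y$. Note that $\xi/(\xi+2\mu)=X$, and that $\xi$ is admissible when $|X|<1$.

Given $\epsilon>0$, let $X_0$ and $Y_0$ be the values of $|X|$ and $|Y|$ at $|\lambda|=\epsilon$, and let $\mathcal B_\epsilon=\{|X|<X_0,\ |Y|<Y_0\}$. Suppose that the $q_l$ in \eqref{e:true} are restrictions of holomorphic functions on $\mathcal B_\epsilon$, locally bounded uniformly in $l$, for which $\fa$ is coercive. By \eqref{e:glue}, $\chi R\chi\colon L^2\to\cD$ is then the restriction of a holomorphic function on $\mathcal B_\epsilon$. Its Taylor series converges absolutely and has the form \eqref{e:old1}. If this holds for every $P$ with the given $\mu$, then $\epsilon(\mu)\ge\epsilon$.

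\subsection{The general lower bound}
Take $\epsilon=c\sqrt\mu$ with $c$ small. On $\mathcal B_\epsilon$,
\[
|\xi|\le\frac{2\mu}{X_0^{-1}-1}\le\frac1{\log(b/\epsilon)},\qquad|\eta|\le2Y_0=\frac{b^{2\mu}\epsilon^{2-2\mu}}{2\mu\nu}\le b^{2\mu}\mu^{-\mu}c .
\]
For a small absolute $c$, Lemma \ref{l:coercive} applies with $\sigma=1/2$. This proves part (1) of Theorem \ref{t:radius}.

\subsection{The lower bound for small $\mu$}
Here $\mu$ is small and all constants are absolute. The zeros of $\Phi_\nu$ are real and at least $\pi^2$. Its product formula therefore gives $\Phi_\nu(E)^{-2}=1+\sum_{k\ge1}a_kE^k$ with $0<a_k\le C$ and $a_1=1/(2+2\nu)$. The Wronskian of $J_\nu$ and $J_{-\nu}$ gives
\[
\frac d{dx}\Big(x^{-2\nu}\frac{\Phi_{-\nu}(x^2)}{\Phi_\nu(x^2)}\Big)=-\frac{2\nu x^{-2\nu-1}}{\Phi_\nu(x^2)^2},
\quad\text{so}\quad
\frac{\Phi_{-\nu}(E)}{\Phi_\nu(E)}=1-\sum_{k\ge1}c_kE^k,\quad c_k=\frac{\nu a_k}{k-\nu}>0 .
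\]
Consequently, for $|E|r^2<\pi^2$,
\begin{equation}\label{e:Knu}
K_\nu(\kappa r)=\tfrac12\Gamma(\nu)(\kappa r/2)^{-\nu}\,\Phi_\nu(Er^2)\Big(1-Yr^{2\nu}-\sum_{k\ge1}c_kE^kr^{2k}\Big).
\end{equation}
For $0<\lambda<1$, the equation $J_\nu(\lambda)=J_{-\nu}(\lambda)$ says that $|Y|+\sum c_k\lambda^{2k}=1$. The left side increases with $\lambda$. At $\lambda^2=s\mu$ it tends to $s/4+s/4$ as $\mu\to0$. Hence $j_\mu^2\sim2\mu$.

Take $\epsilon=j_\mu$. Put $h_0=Y_0$, $d_0=2\nu$, and $h_k=c_kj_\mu^{2k}$, $d_k=2k$ for $k\ge1$. Then
\[
\sum_{k\ge0}h_k=1,\qquad h_1=\frac{2\nu^2}{1+\nu}X_0Y_0,\qquad h_k\le C(3\mu)^k\quad(k\ge2).
\]
Also $X_0=(j_\mu/b)^{2\mu}=1-M\mu$, where $M\to\infty$ as $\mu\to0$. So on $\mathcal B_\epsilon$,
\begin{equation}\label{e:sizes}
|E|\le3\mu,\qquad|\xi|\le2/M,\qquad|\eta|\le Y_0(1+X_0)\le1+C\mu .
\end{equation}
We extend and estimate the $\omega_l$ on $\mathcal B_\epsilon$ one at a time.

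\emph{The mode $l=-1$.} Let $\zeta_0=Y/Y_0$ and $\zeta_k=(E/j_\mu^2)^k$ for $k\ge1$, and put $Z=\sum h_k\zeta_k$. All of these lie in the open unit disc. By \eqref{e:Knu}, a holomorphic extension of $\omega_{-1}$ is
\[
\omega_{-1}=\nu-\frac{2E\Phi_\nu'(E)}{\Phi_\nu(E)}+\frac{\sum h_kd_k\zeta_k}{1-Z}.
\]
Let $\bar d=\sum h_kd_k$ and $s^2=\sum h_k(d_k-\bar d)^2$. Then $\bar d=2+O(\mu)$ and $s=O(\mu)$. Since $\sum h_k|\zeta_k-Z|^2\le1-|Z|^2$, the Cauchy--Schwarz inequality gives
\[
\Big|\sum h_kd_k\zeta_k-\bar dZ\Big|=\Big|\sum h_k(d_k-\bar d)(\zeta_k-Z)\Big|\le s\sqrt{1-|Z|^2}.
\]
With $\varrho=\sqrt{1-|Z|^2}/|1-Z|$ we have $\re\frac Z{1-Z}=\frac12(\varrho^2-1)$. Therefore
\[
\re\omega_{-1}\ge\nu-C\mu-\frac{\bar d}2+\frac{\bar d}2\varrho^2-s\varrho\ge\nu-C\mu-\frac{\bar d}2-\frac{s^2}{2\bar d}\ge-C\mu .
\]

\emph{The modes $l=0,1$.} We use the extensions of Section \ref{s:main}. We have
\[
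\re(\mu+\xi)=\mu\frac{1-|X|^2}{|1-X|^2}\ge\frac{M\mu^2}{|1-X|^2},\qquad|E|(\mu+|\xi|)\le\frac{C\mu^2}{|1-X|^2}.
\]
So \eqref{e:dtn} gives $\re(\omega_0-E/2)\ge(M-C)\mu^2/4$. By \eqref{e:etapm} and \eqref{e:sizes}, $|\eta_+|\le1-(M-C)\mu$. Hence $\re\omega_1\ge(1-|\eta_+|)/2\ge(M-C)\mu/2$.

\emph{The modes $|l|\ge2$.} We extend these from $l=\pm1$ by \eqref{e:rec}. Induction gives $|q_l|\le2|E|$.

By \eqref{e:mass},
\[
|E|\,\Big|\|u\|_D^2-\tfrac12\|u\|_{\partial D}^2\Big|\le\tfrac14Q(u)+9\mu^2\big(Q(u)+\|u\|_{\partial D}^2\big).
\]
Combining these estimates, we obtain
\[
\re\fa(u)\ge\tfrac12Q(u)-C\mu|u_{-1}|^2+\frac{M-C}4\big(\mu^2|u_0|^2+\mu|u_1|^2\big)+\frac12\sum_{|l|\ge2}\nu_l|u_l|^2 .
\]
The first part of \eqref{e:current} gives
\[
\nu|u_{-1}|^2\le Q(u)+\mu|u_0|^2+\sum_{l\ge1}\nu_l|u_l|^2 .
\]
Since $M\to\infty$, the negative term is absorbed once $\mu$ is below an absolute constant $\mu_0$. Then $\re\fa(u)\ge Q(u)/4$ on $\mathcal B_\epsilon$, and so $\epsilon(\mu)\ge j_\mu$. We also choose $\mu_0$ so small that $j_\mu<1$.

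\subsection{Optimality}\label{s:sharp}
Let $P_k$ have a pole of flux $1-\mu$ at $0$, and poles of flux $1/2$ at the $2k$ points $\exp\big(\frac\pi k(-\frac12+ij)\big)$, $j=1,\dots,2k$. It satisfies \eqref{e:normal}.

\begin{lem}\label{l:cage}
Let $\lambda_0\in\Lambda$ be a zero of $K_\nu(\kappa)$ with $|\lambda_0|<1$. Every neighborhood of $\lambda_0$ contains a resonance of $P_k$ for all large $k$.
\end{lem}

\begin{proof}
In the coordinate $\log z$, the annulus $e^{-\pi/k}<|z|<1$ consists of $2k$ squares of side $\pi/k$, each centered at a pole. On each square the potential is gauge equivalent to that of a single pole of flux $1/2$. On a unit square with such a pole, the Hardy, Poincar\'e and trace inequalities bound the integral of $|u|^2$ over a side by a constant times the energy. The energy is conformally invariant, so scaling and summing give
\begin{equation}\label{e:cage}
\|u\|_{\partial D}^2\le Ck^{-1}Q(u),\qquad u\in\cH .
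\end{equation}

The series for $K_{\nu_l}$ shows that $K_{\nu_l}(\kappa)\sim\frac12\Gamma(\nu_l)(\kappa/2)^{-\nu_l}$ as $|l|\to\infty$, locally uniformly on $\Lambda$. Thus $q_l\to0$ locally uniformly. So there are arbitrarily small closed discs $U\subset\{|\lambda|<1\}$ about $\lambda_0$ such that $\sup_l|q_l|$ is bounded on $\partial U$. By \eqref{e:mass} and \eqref{e:cage}, for $\lambda\in\partial U$ and large $k$,
\[
\re\fa(u)\ge(1-|E|)Q(u)-C\|u\|_{\partial D}^2\ge ck\|u\|_{\partial D}^2,
\]
with $c>0$ independent of $k$.

Suppose that $P_k$ has no resonance in $U$. Choose $F\in C_c^\infty(1,2)$, independent of $k$, such that $I(\lambda)=\int F(r)K_\nu(\kappa r)r\,dr$ is nonzero at $\lambda_0$. Let $u=R(\lambda)(Fe_{-1})$. By \eqref{e:wronsk}, on $\partial U$ we have $\fa(u)=I(\lambda)\overline{u_{-1}}/K_\nu(\kappa)$, so $|u_{-1}|\le C/k$ there. By the maximum principle the same bound holds at $\lambda_0$. But at $\lambda_0$, \eqref{e:wronsk} reads $-\kappa K_\nu'(\kappa)u_{-1}=I(\lambda_0)$. This is impossible for large $k$.
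\end{proof}

Now let $\mu\le\mu_0$ be irrational. For $\lambda=j_\mu e^{\zeta+\pi ij}$ with $j\in\Z$ and $\zeta$ small,
\[
E=j_\mu^2e^{2\zeta},\qquad Y=Y_0e^{2\nu\zeta}e^{\pi i\nu(2j-1)} .
\]
Choose a sequence of integers $j$ along which the last factor tends to $1$. The final bracket in \eqref{e:Knu}, at $r=1$, then converges locally uniformly to $1-\sum h_ke^{d_k\zeta}$. This nonconstant function vanishes at $\zeta=0$. By Hurwitz's theorem and Lemma \ref{l:cage}, the operators $P_k$ have resonances whose moduli come arbitrarily close to $j_\mu$. Absolute convergence of \eqref{e:old1} for $|\lambda|<\epsilon$ excludes resonances there, so $\epsilon(\mu)\le j_\mu$. This completes the proof of Theorem \ref{t:radius}.

By \eqref{e:sizes} and continuity, these resonances can be chosen with $|\lambda|^2\le3\mu$ and $|\eta|\le1+C\mu$. Letting $\mu\to0$ proves the last sentence of Theorem \ref{t:main}. \qed

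\section{The leading terms}\label{s:formula}

\subsection{Proof of Theorem \ref{t:formula}}
The weight $w$ is locally integrable and locally bounded below, and $w\sim r^{-2\beta}$ at infinity. A function which is holomorphic off $S$ and locally in $L^2(w)$ is therefore entire. If it belongs to $L^2(\C,w)$, it is a polynomial of degree less than $\beta-1$, that is, less than $N$.

Let $u=G$, or $u=R(0)f$ with $f\in C_c^\infty(\C\setminus S)$. In both cases, for large $r$ and $l\ne0$, the mode $u_l(r)$ is a multiple of $r^{-\nu_l}$. We claim that
\begin{equation}\label{e:orth}
\int_\C L_-u\ \overline{w^{1/2}z^j}=0\qquad(0\le j<N).
\end{equation}
The function $v=w^{1/2}z^j$ satisfies $L_+v=0$, so $v_l(r)$ is a multiple of $r^{l+\mu}$ by \eqref{e:ladder}. As $v=O(r^{\mu-2})$, only modes $l\le-2$ occur. The right side of \eqref{e:green} thus involves only the $u_l$ with $l\le-1$, and it is $O(r\cdot r^{\mu-1}\cdot r^{\mu-2})=O(r^{2\mu-2})$. This proves \eqref{e:orth}.

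By \eqref{e:ell} and \eqref{e:ladder}, for $r>1$,
\begin{equation}\label{e:LG}
L_-G=\sqrt{2\pi}\,r^{\mu-1}e_{-1}-2\sum_{l\le-1}\nu_lG_l(1)r^{-\nu_l-1}e_{l-1}.
\end{equation}
By \eqref{e:factor}, $w^{-1/2}L_-G$ is holomorphic off $S$, and hence entire. By \eqref{e:LG} it is $z^N+O(r^{N-1})$. Together with \eqref{e:orth} this shows that $L_-G=w^{1/2}p$. Now \eqref{e:green} with $u=G$ and $v=L_-G$ gives
\[
\int_{|z|<r}|p|^2w=2\pi\,\frac{r^{2\mu}-\ell^{2\mu}}{2\mu}+O(r^{2\mu-2}),
\]
which is \eqref{e:ellformula}.

Fix $z\notin S$. Repeat the integration by parts \eqref{e:green} on $\{|\zeta|<r,\ |\zeta-z|>\varepsilon\}$, with $u=G$ and $v(\zeta)=w(\zeta)^{1/2}/(z-\zeta)$. As $\varepsilon\to0$, the inner boundary term tends to $2\pi w(z)^{1/2}G(z)$. The outer one is
\[
-r^{-\beta}\int_0^{2\pi}G(re^{i\theta})\big(1+O(r^{-1})\big)\,d\theta=O(r^{-\beta}),
\]
because $e^{i(N+1)\theta}$ has mean zero. Letting $r\to\infty$ gives $G=\mathcal Cp$.

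Finally, let $u=R(0)f$ and $F=w^{-1/2}L_-u$. For large $r$, $L_-u$ has only modes $l\le-2$ and is $O(r^{\mu-2})$. So $F\in L^2(\C,w)$, and $\partial_{\bar z}F=-\frac12w^{-1/2}f$ off $S$. The function
\[
\mathcal C^*f(\zeta)=\frac1{2\pi}\int\frac{f(z)w(z)^{-1/2}}{z-\zeta}\,d^2z
\]
has the same two properties. Thus $F-\mathcal C^*f$ is a polynomial of degree less than $N$. By \eqref{e:orth}, $F=(1-\Pi_N)\mathcal C^*f$, where $\Pi_N$ is the orthogonal projection in $L^2(\C,w)$ onto these polynomials.

Let $\tilde f\in C_c^\infty(\C\setminus S)$ and apply \eqref{e:green} with $v=L_-R(0)\tilde f$. The boundary term is again $O(r^{2\mu-2})$, so
\[
\langle R(0)f,\tilde f\rangle=\big\langle(1-\Pi_N)\mathcal C^*f,\mathcal C^*\tilde f\big\rangle_{L^2(\C,w)} .
\]
This is \eqref{e:kernel}. Fubini's theorem applies because $\int w(\zeta)|z-\zeta|^{-1}|z'-\zeta|^{-1}d^2\zeta$ has only a logarithmic singularity at $z=z'$ away from $S$. \qed

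\subsection{Examples}
Take two poles at distance $d$ with $\alpha_1+\alpha_2=1-\mu$, so that $p=1$. The angular mean of $w$ is $r^{2\mu-2}(1+O(r^{-2}))$. Hence the limit in \eqref{e:ellformula} is holomorphic in $(\alpha_1,\alpha_2)$ for $\re\alpha_k<1$ and $\re\mu<1$. For $\mu<0$ it equals $\frac1{2\mu}+\frac1{2\pi}\int w$, and the complex beta integral gives
\[
\int_\C w=\pi d^{2\mu}\,\frac{\Gamma(1-\alpha_1)\Gamma(1-\alpha_2)\Gamma(-\mu)}{\Gamma(\alpha_1)\Gamma(\alpha_2)\Gamma(1+\mu)} .
\]
By analytic continuation,
\[
\Big(\frac\ell d\Big)^{2\mu}=\frac{\Gamma(1-\alpha_1)\Gamma(1-\alpha_2)\Gamma(1-\mu)}{\Gamma(\alpha_1)\Gamma(\alpha_2)\Gamma(1+\mu)} .
\]
At $\mu=0$ this becomes $C_{\vec A}=\log d+\gamma+\frac12\big(\frac{\Gamma'}\Gamma(\alpha_1)+\frac{\Gamma'}\Gamma(\alpha_2)\big)$, in agreement with the low energy scattering amplitude in \cite{bmo,bog}. In particular $\ell=d/4$ when $\alpha_1=\alpha_2=1/2$.

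Next take $2k$ poles of flux $1/2$ at the roots of $z^{2k}=\rho^{2k}$, $0<\rho<1$. By symmetry $p=z^{k-1}$. The substitution $\zeta=z^k$ reduces \eqref{e:ellformula} to the previous case and gives $\ell=2^{-1/k}\rho$, the value found in \cite[Section 3.2]{cdy}.

\section{Resolvent expansion for other extensions}\label{s:ext}

We prove Theorem \ref{t:ext} by a reduction to a finite matrix, in the spirit of \cite{jn}. We use $x=q_0$ and $y=q_{-1}$ as small independent variables, with $E=-xy$ and the other $q_l$ given by \eqref{e:rec}. For the values \eqref{e:true}, formulas \eqref{e:q0} and \eqref{e:XY} show that $x/X$ and $y/Y$ are holomorphic functions of $(X,Y)$ near $0$, equal at $0$ to $2\mu$ and $2(1-\mu)$. So it is equivalent to use $(x,y)$ or $(X,Y)$ as coordinates.

\subsection{Reduction to a matrix}
Let $\cD'$ be the domain of $P'$, which coincides with $H^2$ away from $S$. Let $\mathcal X=\cD'|_D$, with the quotient norm. The deficiency indices are finite \cite{cf}, so $\cD\cap\cD'$ has finite codimension in $\cD'$. Hence $\mathcal X$ is compactly embedded in $L^2(D)$. Define
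\[
\cT(x,y)\colon\mathcal X\to L^2(D)\oplus H^{1/2}(\partial D),\qquad\cT u=\Big((P-E)u,\ \sum_l(u_l'+\omega_lu_l)e_l\Big).
\]
Write $\cT=\cT_0+W$, where $\cT_0=\cT(0,0)$. Then $W$ is compact and holomorphic in $(x,y)$.

For the values \eqref{e:true} with $\lambda$ small and $0<\arg\lambda<\pi/2$, the operator $\cT$ is bijective. Indeed, a null vector would extend by the functions $K_{\nu_l}(\kappa r)$ to an eigenfunction of $P'$ with nonreal eigenvalue. Data $(f,0)$ are attained by $R'(\lambda)f|_D$. General data reduce to these after subtracting an $H^2$ function supported near $\partial D$ with suitable Cauchy data. It follows that $\cT_0$ is Fredholm of index $0$.

Extension by $v_l(r)=v_l(1)r^{-\nu_l}$ identifies $\ker\cT_0$ with $\cN$, and then $(c,c')=(v_0,v_{-1})$. The subspace on which both numbers vanish is $\ker P'$. Put $\langle(f,h),v\rangle=\int_Df\bar v+\int_{\partial D}h\bar v$. Self-adjointness of $P'$ and Green's formula outside $D$ give $\langle\cT_0u,v\rangle=\overline{\langle\cT_0v,u\rangle}$. So the range of $\cT_0$ annihilates $\cN$. Since the index is $0$, the range is exactly the annihilator of $\cN$.

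Let $\cG$ be a bounded operator which is a right inverse of $\cT_0$ on its range, and let $(v^i)$ be a basis of $\cN$. The equation $\cT u=F$ says that $F-Wu$ annihilates $\cN$ and that $u-\cG(F-Wu)\in\cN$. Solving these conditions shows that $\cT$ is invertible exactly when the matrix
\[
\cM_{ij}=\big\langle(1+W\cG)^{-1}Wv^j,v^i\big\rangle
\]
is, and that
\begin{equation}\label{e:schur}
\cT^{-1}F=(1+\cG W)^{-1}\Big(\cG F+\sum_{i,j}v^j(\cM^{-1})_{ji}\big\langle(1+W\cG)^{-1}F,v^i\big\rangle\Big).
\end{equation}

When $y=0$ we have $Wu=(0,xu_0e_0)$, and when $x=0$ we have $Wu=(0,yu_{-1}e_{-1})$. Evaluating $\cM$ on these two axes gives
\begin{equation}\label{e:M}
\cM_{ij}=\tilde x\,v^j_0\overline{v^i_0}+\tilde y\,v^j_{-1}\overline{v^i_{-1}}+xy\,\cM'_{ij}(x,y).
\end{equation}
Here $\cM'$ is holomorphic, $\tilde x=x/(1+k_1x)$ and $\tilde y=y/(1+k_2y)$, with constants $k_1,k_2$. For $l\ne0,-1$, the quotient $q_l/(xy)$ equals $1/(2\nu_l-2)$ at the origin. Therefore
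\begin{equation}\label{e:gram}
\cM'_{ij}(0)=\langle v^j,v^i\rangle_D+\sum_{l\ne0,-1}\frac{v^j_l\overline{v^i_l}}{2\nu_l-2}=\langle v^j,v^i\rangle_{L^2(\C)}\qquad\text{if }v^i,v^j\in\ker P' .
\end{equation}

\subsection{Proof of Theorem \ref{t:ext}}
If $\cN=\{0\}$, then $\cT^{-1}$ is holomorphic at $0$. In general, we start the basis $(v^i)$ with an orthonormal basis of $\ker P'$.

Suppose that $P'$ is not mixed. Complete the basis by preimages of the coordinate vectors which span $V$. By \eqref{e:M}, the rows of $\cM$ belonging to $\ker P'$ are divisible by $xy$. The rows belonging to $(1,0)$ and $(0,1)$, if present, are divisible by $x$ and $y$ respectively. After these divisions the matrix is holomorphic. By \eqref{e:gram}, its value at $0$ is block upper triangular with identity diagonal blocks. Hence $xy\cM^{-1}$ is holomorphic, with value $\operatorname{diag}(I,0)$ at $0$. Since $xy=-\lambda^2$, formula \eqref{e:schur} gives (1) and the limit $-\one\Pi\one$. The first assertion follows from $\lambda^{2-2\mu}=\lambda^{2\mu}\lambda^{2-4\mu}$.

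Suppose that $P'$ is mixed. There is one further basis vector, and it has $cc'\ne0$. The block of $\cM$ belonging to $\ker P'$ is $xy$ times an invertible holomorphic matrix, and the off-diagonal blocks are divisible by $xy$. The Schur complement of the first block is thus a holomorphic function
\[
\Delta=|c|^2\tilde x+|c'|^2\tilde y+O(xy).
\]
Block inversion and \eqref{e:schur} give
\[
\one R'(\lambda)\one=\frac{H_1(x,y)}{xy}+\frac{H_2(x,y)}{\Delta(x,y)},
\]
where $H_1,H_2$ are holomorphic, $H_1(0)=\one\Pi\one$, and $H_2(0)$ has rank one.

If $\mu<1/2$, then $\Delta/X$ is holomorphic in $(X,Y/X)$ and nonzero at the origin, and $Y/X$ is a multiple of $\lambda^{2-4\mu}$. If $\mu=1/2$, then $x=y=\kappa$ and $\Delta=(|c|^2+|c'|^2)\kappa+O(\kappa^2)$. In both cases we obtain the asserted series and limit.

Now let $\mu$ be irrational, and suppose that (2) fails for some $k$, which we may take positive. Then $(xy)^kH_2=\Delta H_3$ along the curve parametrized by $\lambda$, with $H_3$ holomorphic. Distinct monomials in $X,Y$ are multiples of distinct powers of $\lambda$, so this identity holds in a full neighborhood of $0$. But $\{\Delta=0\}$ is a smooth curve through $0$ transversal to both axes, and $(xy)^kH_2$ does not vanish identically on it. This contradiction proves (2).

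For an example, take $n=1$ and $s_1=0$, so that the deficiency indices are $(2,2)$. Let $\chi\in C_c^\infty(\C)$ equal $1$ near $0$, and add to the minimal domain the span of
\[
\chi\big(r^{-\mu}e_0+r^{\mu-1}e_{-1}\big),\qquad\chi\big((1-\mu)r^\mu e_0-\mu r^{1-\mu}e_{-1}\big).
\]
The boundary form vanishes on this span, because the two Wronskians $\pm2\mu(1-\mu)$ cancel. So we obtain a self-adjoint extension, and for it $V=\C\,(1,1)$. \qed

\section{Wave asymptotics}\label{s:wave}

\begin{proof}[Proof of Theorem \ref{t:wave}]
After a dilation, $f$ and $\chi$ are supported in $D$. Constants may now depend on $P$. We use the high energy estimate \cite[Theorem 1.1]{my} in the form of \cite[Proposition 2.1]{yz}: if no three poles are collinear, there is $\varepsilon>0$ such that the cutoff resolvent is $O((1+|\lambda|)^{-1})$ on $L^2$ for $|\im\lambda|\le\varepsilon$ and $-\pi/2<\arg\lambda<3\pi/2$. We shrink $\varepsilon$ so that Theorem \ref{t:main}, with $\sigma=1/2$, applies for $|\lambda|\le\varepsilon$ in the closure of this sector, and $|\eta|\le1/4$ there.

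Since $R(\lambda)f=\lambda^{-2}(R(\lambda)Pf-f)$, we have $\chi R(\lambda)f=O(|\lambda|^{-2})$ at infinity in the strip. In the formula
\[
\chi u(t)=\frac1{2\pi}\int_{\im\lambda=\varepsilon}e^{-it\lambda}\chi R(\lambda)f\,d\lambda
\]
we may therefore move the contour to $\im\lambda=-\varepsilon$, going around the cut $[-i\varepsilon,0]$, as in \cite{cdyw}. This gives
\[
\chi u(t)=\frac1{2\pi i}\int_0^\varepsilon e^{-ts}\chi\big(R(e^{-\pi i/2}s)-R(e^{3\pi i/2}s)\big)f\,ds+O(e^{-\varepsilon t}).
\]

Insert \eqref{e:main}. The values of $\tau$ on the two sides of the cut are complex conjugates, and
\[
\im\tau(e^{3\pi i/2}s)=-\frac{\sin2\pi\mu}{2\mu}\Big(\frac bs\Big)^{2\mu}.
\]
So $|1/\tau|\le Cs^{2\mu}$ for all $s>0$, and by \eqref{e:lead} the term $j=0$ contributes $\Theta(t)\langle f,G\rangle\chi G+O(e^{-\varepsilon t})$.

If $\mu>0$, the other terms sum to $O(|\eta|)=O(s^{2-2\mu})$. If $\mu=0$, then $R_1$ is a constant operator times $\tau$ plus a bounded term, and the jump of $\tau$ across the cut is constant. So the jump of the terms with $j\ge1$ is $O(s^2)+O(|\eta|^2)=O(s^2)$. In both cases these terms contribute $O(t^{-3+2\mu})$.

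Finally, as $s\to0$, the function $\im(1/\tau(e^{3\pi i/2}s))$ is asymptotic to $2\mu\sin(2\pi\mu)(s/b)^{2\mu}$ if $\mu>0$, and to $\pi/\log^2s$ if $\mu=0$. Taking Laplace transforms gives the asymptotics of $\Theta$.
\end{proof}

\end{document}
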